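\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\tn}[1]{[\![#1]\!]}

\title{\textsc{A fourth type of dynamics in quasiperiodically forced circle maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three types of behaviour are known to occur with positive probability in families of quasiperiodically forced circle diffeomorphisms: mode-locking, quasiperiodic motion on the torus, and strange non-chaotic attractors. For unforced maps, and for $\mathrm{SL}(2,\R)$-cocycles with Diophantine frequency, this list is complete up to a null set of parameters.

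We show that it is not complete for general smooth circle maps. For a dense set of Diophantine forcing frequencies we construct ${\cal C}^\infty$ families $x\mapsto x+\tau+\phi(\theta,x)$ with the following behaviour for a set of $\tau$ of measure arbitrarily close to one. The map is minimal, the fibre derivatives of all its iterates lie between $1/2$ and $2$, and the deviations from the average rotation are unbounded. Thus all Lyapunov exponents vanish, but the map is not even topologically conjugate to a translation. In particular, the Avila--Krikorian dichotomy between reducibility and non-zero exponents does not extend to smooth nonlinear fibre maps for all Diophantine frequencies.
\end{abstract}

\section{Introduction}

In their numerical study of the quasiperiodically forced (qpf) Arnold circle map, Ding, Grebogi and Ott \cite{DGO} found three kinds of behaviour in the invertible range: mode-locking to an attracting curve, quasiperiodic motion filling the two-torus, and strange non-chaotic attractors (SNA). Each of them is now known to occupy parameter sets of positive measure in suitable families. For quasiperiodic motion this follows from KAM theory \cite{H83,KWYZ}. For SNA in nonlinear circle maps it was proved by J\"ager \cite{J09,J13}. Mode-locking is an open property, and its abundance was studied in \cite{WJ}.

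This leaves the question whether the list is complete. Consider a family of diffeomorphisms
\begin{equation}\label{family}
f_\tau(\theta,x)=(\theta+\omega,\;x+\tau+\phi(\theta,x)),
\end{equation}
with $\phi$ smooth and $\omega$ Diophantine. Is it true that, for almost every $\tau$, the map $f_\tau$ is mode-locked, has an SNA, or is conjugate to a translation?

The answer is yes in the two cases which are well understood. Without forcing, almost every parameter has a rational or a Diophantine rotation number \cite{T}, and Herman's theorem \cite{H79} linearises the latter. For projective actions of $\mathrm{SL}(2,\R)$-cocycles, almost every parameter is reducible or has a non-zero exponent. This is the theorem of Avila and Krikorian \cite{AK06,AK15}, which was extended to all Diophantine frequencies by Fayad and Krikorian \cite{FK}; see \cite{AFK} for analytic cocycles and arbitrary frequencies. We show that the common generalisation of these results is false.

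\begin{quote}\em
There are a Diophantine number $\omega$ and a ${\cal C}^\infty$ function $\phi$ such that, for a set of $\tau$ of positive measure, the map \eqref{family} is not mode-locked, has no SNA, and is not topologically conjugate to a translation of the torus.
\end{quote}

The precise statement is Theorem~\ref{main}. The proof is an inductive construction with parameter exclusion. In contrast to \cite{J09}, the exclusion serves to prevent hyperbolicity, while the successive perturbations keep the system out of the range of KAM theory.

Several ingredients have predecessors. We organise time by continued fractions, as in the renormalisation of \cite{AK06}. The normal form in Lemma~\ref{normal} is a nonlinear version of the iteration used in \cite{FK,AFK}, and Lemma~\ref{tree} is the dyadic argument behind Young integration \cite{Y}. Small kicks caused by slow passage through resonance are classical in averaging theory \cite{N}. Slow deformations were also used by Avila \cite{A} to destroy almost periodicity while keeping absolutely continuous spectrum. What is new here is a mechanism by which such passages reproduce themselves on all time scales, under a Diophantine condition and for most parameters at once.

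\subsection{Notation}

Let $\T^1=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$. The lifted fibre maps of $f_\tau^k$ are denoted by $F^k_{\theta,\tau}$, or by $F^k_\theta$. We write $S(r)=\{|\im x|<r\}$, and $J(r)$ for the complex $r$-neighbourhood of a real interval $J$. Functions of the fibre variable are $1$-periodic, and fibre maps commute with $x\mapsto x+1$. The mean over the fibre is $\langle\cdot\rangle$. The pull-back of a vector field $Z$ by a fibre map $G$ is $G^*Z=(Z\circ G)/DG$. A holomorphic function is \emph{real} if it is real on real arguments.

\subsection{Some preliminaries}

The fibred rotation number $\rho(\tau)=\lim_k (F^k_{\theta,\tau}(x)-x)/k$ exists and does not depend on $(\theta,x)$ \cite{H83}. The map $f_\tau$ is \emph{mode-locked} if $\rho$ is constant near $\tau$. It has \emph{unbounded deviations} if
\[
\sup_{k,\theta,x}|F^k_\theta(x)-x-k\rho|=\infty .
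\]
The Lyapunov exponent of a measurable invariant graph is the mean of $\log\partial_xF^1_\theta$ over the graph. An SNA is a non-continuous invariant graph with negative exponent. We use two facts from topological dynamics.

\begin{prop}[\cite{JS}]\label{JS}
A qpf circle homeomorphism which is homotopic to the identity and has unbounded deviations is topologically transitive.
\end{prop}

\begin{prop}[\cite{E}]\label{Ellis}
Every orbit closure of a distal homeomorphism of a compact metric space is minimal.
\end{prop}

\section{Main results}

\subsection{Failure of the trichotomy}

\begin{thm}\label{main}
For every $\delta>0$ there is a dense set of Diophantine numbers $\omega\in\T^1$ with the following property. There exist $\phi\in{\cal C}^\infty(\T^2)$ with $|\partial_x\phi|<1$ and a Borel set $E\subseteq[0,1]$ with $\Leb(E)\ge1-\delta$, such that for all $\tau\in E$ the map \eqref{family} satisfies:
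\begin{itemize}
\item[(a)] $1/2\le\partial_xF^k_\theta(x)\le2$ for all $k\in\Z$ and all $(\theta,x)$;
\item[(b)] the deviations are unbounded;
\item[(c)] the dynamics are minimal;
\item[(d)] the vector $(\omega,\rho(\tau))$ is Diophantine, and $|\rho(\tau')-\rho(\tau)|\ge|\tau'-\tau|/2$ for all $\tau'$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
For $\tau\in E$, the map $f_\tau$ is not mode-locked, has no invariant graph with non-zero exponent, and is not topologically conjugate to a translation of $\T^2$.
\end{cor}

\begin{proof}
The first two claims follow from (d) and (a). The lift of a conjugacy to a translation is at bounded distance from a linear map. Its existence would force bounded deviations, contrary to (b).
\end{proof}

\begin{bem}\rm
(a) Herman's basic criterion says that a circle diffeomorphism whose iterates have bounded derivatives is ${\cal C}^1$-conjugate to a rotation \cite{H79}. By Theorem~\ref{main}, bounded fibre derivatives do not give linearisability in the forced setting, even for a Diophantine rotation vector.

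(b) By the Gottschalk--Hedlund theorem, (a) and (c) provide a continuous invariant density on the fibres. Hence $f_\tau$ is topologically conjugate to a skew rotation $(\theta+\omega,x+g(\theta))$. By (b), the continuous function $g$ is not cohomologous to a constant through a continuous function. For smooth $g$ and Diophantine $\omega$ this would be impossible.

(c) Our frequencies are Diophantine with a large fixed exponent, and they form a null set. The theorem says nothing about almost every frequency, about frequencies of bounded type, or about real-analytic $\phi$. We do not settle the question in these cases.
\end{bem}

\subsection{The mechanism}

The following description is only a guide to the proof. Let $q_n$ be the continued fraction denominators of $\omega$. Suppose that, on the time scale $q_n$, the system rotates each fibre by an angle $\psi_n$ which depends slightly on $\theta$. If $q_{n+1}/q_n$ is large, orbits sample this angle slowly. A Fourier mode $e(mx)$ with $m$ large then passes through resonance, and its Birkhoff sums grow like the square root of time. Hence a perturbation of size $q_{n+1}^{-1/2}$ is felt at time $q_{n+1}$, although its frequencies are only of order $q_{n+1}^{o(1)}$. Such a perturbation is ${\cal C}^\infty$-small.

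The kicks received at two different resonances do not commute. Their commutator contains a rotation whose angle depends on $\theta$. This gives the next modulation $\psi_{n+1}$, and the process repeats. The new modulation is weaker than the old one, so $m$ has to grow at each step. This is impossible for projective cocycles, which have only one non-constant mode available.

\section{The framework of the construction}

\subsection{Scales and levels}

We fix large integers $K\ll D\ll\kappa\ll Q$, chosen in this order. The letters $C,c$ and the symbol $O(\cdot)$ refer to absolute constants. The letter $C_K$ denotes constants depending only on $K$. Put
\[
M_n=Q^{\kappa^n},\qquad a_n=M_{n+2}^{2^n},\qquad r_n=M_n^{-4},\qquad \sigma_n=\sum_{i\le n}M_i^{-1}<\frac1{100}.
\]
Let $\omega=1/(a_0+1/(a_1+\cdots))$. Define $q_n$ and $\beta_n$ by the recursion $z_{n+1}=a_nz_n+z_{n-1}$, starting from $(q_{-1},q_0)=(0,1)$ and $(\beta_{-1},\beta_0)=(-1,\omega)$. Then $\beta_n=q_n\omega \bmod 1$ and $1/(2q_n)\le|\beta_{n-1}|\le1/q_n$. Further,
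\begin{equation}\label{return}
\|k\omega\|\ge|\beta_{n-1}|\qquad\text{for }0<k<q_n .
\end{equation}
Let $\alpha_n=-\beta_n/\beta_{n-1}=1/(a_n+\alpha_{n+1})$. Since $a_{n+1}=a_n^{2\kappa}$, the number $\omega$ is Diophantine. For $M=M_{n+1}$ and $i\le n$ we have
\begin{equation}\label{scales}
\begin{gathered}
M_n^{100D}\le M^{1/100},\qquad a_n\ge M^\kappa,\qquad q_n\le a_n^{1/100},\qquad q_{n+1}\le a_n^2,\\
q_{n+1}\le2q_i\,a_i\cdots a_n,\qquad \log q_{n+2}\le(\log M_n)^2 .
\end{gathered}
\end{equation}
By the last inequality, $\exp(-M_n^c)$ is smaller than any fixed negative power of $q_{n+2}$.

The \emph{coordinate of level $n$} on the base is given by $\theta=-\beta_{n-1}t$. When the level is clear, we write $F_t^k$ for $F^k_\theta$. A \emph{long step} of level $n$ consists of $q_n$ iterates and moves $t$ to $t+\alpha_n$. A \emph{short step} consists of $q_{n-1}$ iterates and moves $t$ to $t-1$.

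If $s$ is the coordinate of level $n+1$, then $t=-\alpha_ns$. A long step of level $n+1$ starting at $s$ consists of $a_n$ long steps of level $n$, which start at
\[
t_j=\alpha_n(j-s),\qquad 0\le j<a_n,
\]
followed by a short step starting at $t_{a_n}=1+O(\alpha_n)$. We call this a \emph{sweep}. A short step of level $n+1$ is a long step of level $n$.

\subsection{Four analytic lemmas}

Throughout this subsection $M\ge Q$.

\begin{lem}\label{stable}
Let $F^k=f_{k-1}\circ\cdots\circ f_0$ be holomorphic on $S(r)$, with $|DF^k-1|\le1/4$ for $0\le k\le T$. Suppose that $\tilde f_k$ is holomorphic and $|\tilde f_k-f_k|\le\eps$ on $F^k(S(r))$, where $T\eps\le cr$. Then the corresponding compositions satisfy $\tilde F^k=F^k\circ(\id+O(T\eps))$ on $S(r/2)$.
\end{lem}

\begin{proof}
The maps $F^k$ are uniformly bi-Lipschitz. Hence $g_k=(F^{k+1})^{-1}\circ\tilde f_k\circ F^k$ is defined on $S(3r/4)$ and equals $\id+O(\eps)$. Finally, $\tilde F^k=F^k\circ g_{k-1}\circ\cdots\circ g_0$.
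\end{proof}

Cauchy estimates then bound $D\tilde F^k$ on $S(r/4)$. We apply this lemma to complex changes of $\theta$ and $\tau$, and to changes of $\phi$.

A \emph{tree} on $[0,T)$ is a family of integer intervals obtained by repeatedly cutting intervals in two until single points remain.

\begin{lem}\label{tree}
Let $g_k=\id+Z_k$ be holomorphic on $S(r)$ for $0\le k<T$, and let $\cT$ be a tree of depth $d\ge1$. Put $Z_I=\sum_{k\in I}Z_k$ and $\Sigma^2=\sum_{I\in\cT}\sup|Z_I|^2$. If $d\Sigma\le cr$, then $|g_{k-1}\circ\cdots\circ g_0-\id|\le2d\Sigma$ on $S(r/2)$ for all $k\le T$.
\end{lem}

\begin{proof}
Let $g_I$ be the composition over $I$. If $I$ has height $l$, let $\eps_I$ be the supremum of $|g_I-\id-Z_I|$ on $S(3r/4-2l\Sigma)$. For the two children $I'<I''$ of $I$, a Cauchy estimate gives
\[
\eps_I\le\eps_{I'}+\eps_{I''}+4r^{-1}\sup|Z_{I''}|\,(\sup|Z_{I'}|+\eps_{I'}).
\]
By induction, all these maps are defined and
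\[
\eps_I\le(1+4\Sigma/r)^l\,2r^{-1}\sum_{J\subsetneq I}\sup|Z_J|^2\le\Sigma .
\]
Every interval $[0,k)$ is a union of at most $d$ members of $\cT$.
\end{proof}

\begin{lem}\label{complex}
Let $X$ be holomorphic with $|X|\le A$ on the bidisc of radius $r$ around $z_0\in\R^2$. Then, on the concentric bidisc of radius $r/M$,
\[
|X|\le CMr^{-1}\|X\|_{L^2(z_0+[-r/2,r/2]^2)}+Ae^{-M^{1/3}} .
\]
\end{lem}

\begin{proof}
Rescale the square to $[-1,1]^2$. The Taylor polynomial of degree $d=\lfloor\sqrt M\rfloor$ in each variable approximates $X$ on the unit bidisc up to $CA2^{-d}$. Expand it in Legendre polynomials $P_k$. Laplace's integral formula gives $|P_k(z)|\le e^{k|z|}$. On the bidisc of radius $2/M$, the Taylor polynomial is therefore bounded by $Cd^2$ times its $L^2$-norm.
\end{proof}

Call $\varrho\in\R$ \emph{$M$-nonresonant} if $\|m\varrho\|\ge M^{-1}m^{-2}$ for $1\le m\le M^4$. For such $\varrho$ let
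\[
\mathcal LP=\sum_{0<|m|\le M^4}\frac{\widehat P(m)}{1-e(m\varrho)}\,e(my).
\]

\begin{lem}\label{normal}
Let $J$ be a compact interval or a point, and let $\varrho$ be $M$-nonresonant. Suppose that $B(t,y)=y+\psi(t)+P(t,y)$ is real holomorphic on $J(3h)\times S(M^{-3})$, with
\[
|\psi-\varrho|\le M^{-20},\qquad |P|\le\eps\le M^{-K},\qquad 0<\alpha\le hM^{-K}.
\]
Then there are real holomorphic functions $V(t,y)=y+O(M^C\eps)$ and $\tilde\psi=\psi+O(\eps)$ such that, on $J(2h)\times S(M^{-3}/2)$,
\[
V(t+\alpha,B(t,y))=V(t,y)+\tilde\psi(t)+O(e^{-M^{1/3}}).
\]
If $\psi\equiv\varrho$, then
\begin{equation}\label{second}
\tilde\psi=\varrho+\langle P\rangle+\langle P\,\partial_y\mathcal LP\rangle+O\bigl(M^C(\eps^3+\alpha/h)+e^{-M^{1/3}}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Define $w$ like $\mathcal LP$, with $\psi(t)$ in place of $\varrho$. The divisors are at least $M^{-10}$. After shrinking the domain by $cM^{-7/2}$ in $y$ and by $chM^{-1/2}$ in $t$, the functions $w$, $\partial_yw$, $\partial_y^2w$ and $h\partial_tw$ are $O(M^C\eps)$. Moreover,
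\[
w(t,y+\psi)-w(t,y)=\langle P\rangle-P+O(\eps e^{-c\sqrt M}).
\]
Conjugate the map $(t+\alpha,B(t,y))$ by $y\mapsto y+w(t,y)$. This replaces $\psi$ by $\psi+\langle P\rangle$, and $P$ by
\begin{equation}\label{newP}
\partial_yw(t,y+\psi)\,P+O\bigl(M^C\eps(\eps^2+\alpha/h)+\eps e^{-c\sqrt M}\bigr).
\end{equation}
This is at most $\eps/2$. Repeating the step $\lfloor\sqrt M\rfloor$ times proves the first statement.

If $\psi\equiv\varrho$, the mean of the first term in \eqref{newP} is $\langle P\,\partial_y\mathcal LP\rangle$, up to the stated error, because $\langle P\,\partial_yP\rangle=0$. The corrections from all later steps are also within that error.
\end{proof}

\subsection{The inductive assumptions}

We construct functions $\phi_n$ and Borel sets $[0,1]=E_0\supseteq E_1\supseteq\cdots$. Let
\[
\Omega_n=\{|\im\theta|<M_n^{-3K},\ |\im x|<M_n^{-2}\},\qquad {\cal D}(r)=[-2,2](r)\times S(r).
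\]
\begin{itemize}
\item[$(\cH1)_n$] $\phi_n$ is real holomorphic on $\Omega_n$, and its first derivatives are bounded by $\sigma_n$. If $n\ge1$, then $|\phi_n-\phi_{n-1}|\le2q_n^{-1/2}$ on $\Omega_n$.
\end{itemize}
For every $\tau\in E_n$ we require a real holomorphic family of fibre maps $U_{n,t}=U_n(t,\cdot)$ and a real holomorphic function $\psi_n(t)$, defined on ${\cal D}(3r_n)$, with the following properties. Here $F$ refers to $\phi_n$, and $t$ is the coordinate of level $n$.
\begin{itemize}
\item[$(\cH2)_n$] For real $t\in[-2,2]$ and $0\le k\le q_n$, we have $|D(F^k_t\circ U_{n,t}^{-1})-1|\le\sigma_n$ on $S(r_n)$.
\item[$(\cH3)_n$] On ${\cal D}(r_n)$ we have $|U_n(t+\alpha_n,F_t^{q_n}(x))-U_n(t,x)-\psi_n(t)|\le a_n^{-3}$.
\item[$(\cH4)_n$] For $|t-1|\le10\alpha_n$ and $x\in S(r_n)$, the function $U_n(t-1,F_t^{q_{n-1}}(x))-U_n(t,x)$ is within $\alpha_n^{1/2}$ of a real constant. Further, $|\psi_n(1)-\psi_n(0)|\le\alpha_n^{1/2}$.
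\item[$(\cH5)_n$] With $U_{-1}(t,x)=x$, both $|\psi_n(t)-\psi_n(0)|$ and $|U_n(t,x)-U_{n-1}(0,x)|$ are at most $M_n^{-3D/4}$. Further,
\[
d_n:=|\psi_n'(0)|\ge M_n^{-3D}.
\]
\end{itemize}
The last assumption describes how $\phi_n$ acts on a short arc of the previous level.
\begin{itemize}
\item[$(\cH6)_n$] Let $n\ge1$, and let $t$ be the coordinate of level $n-1$. There are real holomorphic functions $U^*_{n-1}$ and $\psi^*_{n-1}$, within $a_{n-1}^{-1/4}$ of $U_{n-1}$ and $\psi_{n-1}$, such that
\[
|U^*_{n-1}(t+\alpha_{n-1},F_t^{q_{n-1}}(x))-U^*_{n-1}(t,x)-\psi^*_{n-1}(t)|\le a_{n-1}^{-3}
\]
for $|t|<2M_n^{-4K}$ and $x\in S(r_n)$.
\end{itemize}
By Cauchy estimates, $(\cH5)_n$ bounds $\psi_n'$, $\psi_n''$ and the first derivatives of $U_n(t,x)-U_{n-1}(0,x)$ by $M_n^{-D/2}$ on ${\cal D}(2r_n)$. For $n=0$ all assumptions hold with
\[
\phi_0=Q^{-D}\sin2\pi\theta,\qquad U_0(t,x)=x,\qquad \psi_0(t)=\tau+Q^{-D}\sin2\pi t .
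\]

\begin{prop}\label{step}
Suppose the assumptions hold up to $n$. Then there are $\phi_{n+1}$ and $E_{n+1}\subseteq E_n$ which satisfy them for $n+1$, with $\Leb(E_n\setminus E_{n+1})\le C/M_{n+1}$. Moreover, for $\tau\in E_{n+1}$ and $0\le k\le q_{n+1}$, the maps $F^k_0$ for $\phi_n$ and for $\phi_{n+1}$ differ by at most $1/M_{n+1}$ on $\R$.
\end{prop}

\section{The inductive step}

In this section we prove Proposition~\ref{step}. We abbreviate
\[
M=M_{n+1},\quad q=q_{n+1},\quad a=a_n,\quad\alpha=\alpha_n,\quad r=r_n\ge M^{-1/100},\quad U=U_{n,0}.
\]
The letter $F$ refers to $\phi_n$. Unless stated otherwise, $s$ is the coordinate of level $n+1$. A quantity is \emph{negligible} if it is $O(\exp(-M^c))$. By \eqref{scales}, it remains so after multiplication by a fixed power of $q_{n+2}$.

\subsection{The unperturbed sweep}

Let $\varrho=\varrho(\tau)$ be the real rotation number of the single map $F^q_0$.

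\begin{lem}\label{sweep}
Let $\tau\in E_n$. For $s\in[-3,3](r/10)$, $y\in S(r/3)$ and $0\le j\le a$,
\begin{align}
U_{n,t_j}\circ F_s^{jq_n}\circ U^{-1}(y)&=y+\sum_{l<j}\psi_n(t_l)+O(\alpha),\label{sw1}\\
U\circ F^q_s\circ U^{-1}(y)&=y+\varrho+O(\alpha^{1/2}).\label{sw2}
\end{align}
For real $|s|\le3$ and $0\le k\le q$, we have $|D(F_s^k\circ U^{-1})-1|\le\sigma_n+a^{-1/2}$ on $S(r/4)$.
\end{lem}

\begin{proof}
Iterate $(\cH3)_n$ and use $U_{n,t_0}=U+O(\alpha)$. The imaginary part of the sum in \eqref{sw1} is at most $|\im s|$, so the orbit stays in the domain. This proves \eqref{sw1}. The full sum over $l<a$ differs from its value at $s=0$ by $-s(\psi_n(1)-\psi_n(0))+O(\alpha)$. Hence $(\cH4)_n$ gives \eqref{sw2}. For the last claim write $k=jq_n+k'$ with $k'\le q_n$, and combine \eqref{sw1} with $(\cH2)_n$.
\end{proof}

In particular, for real $s$ all the maps $F^{j,k}=F_s^k\circ(F_s^j)^{-1}$ with $0\le j\le k\le q$ have derivatives within $1/40$ of $1$ on $S(r/5)$.

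We also record a monotonicity estimate. If $DF^j_{\theta,\tau}\le2$ on $\R$ for all $j\le k$, and $\tau'>\tau$, then
\begin{equation}\label{mono}
F^k_{\theta,\tau'}(x)\ge F^k_{\theta,\tau}\bigl(x+k(\tau'-\tau)/2\bigr).
\end{equation}
Indeed, each of the maps $g_j$ in the proof of Lemma~\ref{stable} moves points to the right by at least $(\tau'-\tau)/2$. The reverse inequality holds for $\tau'<\tau$.

\begin{lem}\label{nonres}
The set of $\tau\in E_n$ for which $\varrho$ or $\psi_n(0)$ is not $M$-nonresonant has measure $O(1/M)$.
\end{lem}

\begin{proof}
Let $k\in\{q_n,q\}$, and let $\varrho_k(\tau)$ be the rotation number of $F^k_{0,\tau}$. Thus $\varrho_q=\varrho$, and $\varrho_{q_n}=\psi_n(0)+O(\alpha)$ on $E_n$. By Lemma~\ref{sweep} and \eqref{mono},
\[
\varrho_k(\tau')\ge\varrho_k(\tau)+k(\tau'-\tau)/3-C\alpha^{1/2}\qquad(\tau\in E_n,\ \tau'>\tau).
\]
For $m\le M^4$, the set $\{\tau\in E_n:|\varrho_k-\ell/m|\le2M^{-1}m^{-3}\}$ therefore has diameter $O(1/(kMm^3))$. The function $\varrho_k$ is monotone and increases by $k$ on $[0,1]$. So there are $O(km)$ relevant values of $\ell$. Sum over $\ell$ and $m$.
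\end{proof}

\subsection{A square-root law}

The next lemma bounds the response to a high Fourier mode, on average over $\tau$. It uses only the distortion bounds of Lemma~\ref{sweep}.

\begin{lem}\label{sqrt}
Let $s\in[-3,3]$ and $M/4\le|m|\le4M$, and let $w_k$ be complex numbers independent of $\tau$. For every interval $I\subseteq[0,q)$,
\[
\int_{E_n}\int_0^1\Bigl|\sum_{k\in I}w_k\,(F_s^k)^*e(m\,\cdot)\Bigr|^2dx\,d\tau\le M\sum_{k\in I}|w_k|^2 .
\]
\end{lem}

\begin{proof}
We may assume $m>0$. For an interval $I$ of length $T$ with left endpoint $k_I$, put
\[
Y_I=\sum_{k\in I}w_k(F^{k_I,k})^*e(m\,\cdot),\qquad \eps_T=cr/T .
\]
Let $N(I)$ be the integral of $|Y_I|^2$ over $x\in[0,1]$ and over the real $\tau$ within $\eps_T$ of $E_n$. By Lemma~\ref{stable}, if $c$ is small and $\tau$ is a complex number within $5\eps_T$ of $E_n$, then all maps $F^{j,k}$ with $j\le k$ in $I$ have derivatives within $1/5$ of $1$ on $S(r/100)$. The orbits of real points stay in this strip.

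Suppose $T\ge8$. Cut $I$ into consecutive pieces $I_u$ of length $T'=\lceil TM^{-1/10}\rceil\le T/4$, the last one possibly shorter. We claim that
\begin{equation}\label{rec}
N(I)\le C\sum_uN(I_u)+\sum_{k\in I}|w_k|^2 .
\end{equation}
Write $Y_I=\sum_uA_u$, where $A_u=G_u^*Y_{I_u}$ and $G_u=F^{k_I,k_{I_u}}$. Take a real $\tau_0$ within $2\eps_T$ of $E_n$, and consider the weight
\[
g(\tau)=\exp\bigl(-M^{1/5}(\tau-\tau_0)^2/\eps_T^2\bigr),\qquad|\tau-\tau_0|\le2\eps_T .
\]
We estimate $\iint gA_u\overline{A_v}\,dx\,d\tau$ for $v\ge u+3$. Use $x'=G_u(x)$ as the variable of integration, and put $j=k_{I_u}$. The integrand becomes $g$ times a sum of terms
\[
w_k\overline{w_{k'}}\;e\bigl(mF^{j,k}(x')-mF^{j,k'}(x')\bigr),\qquad k-j\le T',\quad k'-j\ge3T',
\]
each multiplied by a bounded factor which is holomorphic in $\tau$.

Since $\partial_\tau F^{j,k}=\sum_{j<l\le k}DF^{l,k}$, the real part of this derivative lies between $\frac45(k-j)$ and $\frac65(k-j)$. At $\im\tau=-b<0$ the exponential is therefore at most $e^{-2\pi mT'b}$. Move the contour to $\im\tau=-\eps_T$. On the horizontal side, $|g|\le e^{M^{1/5}}$ and $mT'\eps_T\ge M^{1/2}$. On the vertical sides, $|g|\le e^{-3M^{1/5}}$. Hence the integral is negligible relative to $\max_I|w_k|^2$.

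The terms with $|u-v|\le2$ are bounded by the Cauchy--Schwarz inequality. Now sum over $\tau_0$ in a grid of spacing $M^{-1/10}\eps_T$. The sum of the weights is bounded above, is bounded below within $\eps_T$ of $E_n$, and vanishes at distance more than $4\eps_T\le\eps_{T'}$ from $E_n$. This proves \eqref{rec}.

For $T<8$ we have $N(I)\le C\sum_I|w_k|^2$. This case is reached after $O(\log q/\log M)=O(\kappa2^n)$ applications of \eqref{rec}. The resulting constant $C^{O(\kappa2^n)}$ is at most $M^{1/2}$, since $\log M=\kappa^{n+1}\log Q$. Pulling back by $F_s^{k_I}$ changes the integral by a bounded factor.
\end{proof}

We turn this into pointwise estimates for most $\tau$. Let $\Delta=[-\frac52,\frac52](M^{-2})\times S(M^{-2})$. Choose a tree $\cT$ on $[0,q)$ of depth $O(\log q)$, by first bisecting the sequence of $a+1$ steps of level $n$ and then bisecting each step. Let $\cT'\subseteq\cT$ consist of the intervals which are unions of steps of level $n$. For a family $X=(X_I)$ of functions on $\Delta$, put
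\[
\tn X^2=\sum_{I}\sup_\Delta|X_I|^2 .
\]
The sum runs over $\cT$, or over $\cT'$ if $X$ is only defined there.

\medskip\noindent\emph{Probes.}
Let $\cP$ be the span of the functions $e(\nu\theta+mx)$ with $|\nu|\le M^{3K}$ and $M/4\le|m|\le4M$. The \emph{response} to $p\in\cP$ during the time interval $I$ is
\[
X_I[p](s,\cdot)=\sum_{k\in I}(F^k_s)^*p(\theta+k\omega,\cdot),\qquad\theta=-\beta_ns .
\]

\noindent\emph{Fields.}
Let $i_0$ be the least $i\ge0$ with $a_i\ge M^K$. Then $i_0\le n$ and $q_{i_0}\le M^{2K}$. For $i_0\le i\le n$, repeated decomposition of sweeps divides $[0,q)$ into steps of level $i$. Let $\cK_i$ be the set of starting times of the long ones, so that $\#\cK_i\le q/q_i$. For $k\in\cK_i$, let $t^{(k)}=t^{(k)}(s)$ be the level-$i$ coordinate of the starting point. It is within $O(\alpha_i)$ of $[0,1]$, and it varies by $O(\alpha_i)$ with $s$.

Cut $[0,1]$ into $M^4$ equal cells, and assign $k$ to a cell nearest to $t^{(k)}(0)$. A \emph{field of level $i$} consists of one function $Z(t,x)$ for each cell. This function has to be holomorphic in $t$ on the disc of radius $M^{-3}$ around the centre $t_c$ of the cell, and a trigonometric polynomial in $x$ with modes $M/4\le|m|\le4M$. Let $|Z|$ be the supremum over these discs and over real $x$. Put
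\[
X^i_I[Z](s,\cdot)=\sum_{k\in\cK_i\cap I}(F_s^k)^*Z(t^{(k)},\cdot).
\]

\begin{prop}\label{upper}
There is $E'\subseteq E_n$ with $\Leb(E_n\setminus E')=O(1/M)$ such that, for $\tau\in E'$, the numbers $\varrho$ and $\psi_n(0)$ are $M$-nonresonant and
\begin{align}
\tn{X[p]}&\le M^{C_K}\sqrt q\,\|p\|_{L^2}&&\text{for all }p\in\cP,\label{up1}\\
\tn{X^i[Z]}&\le M^C\sqrt{q/q_i}\,|Z|&&\text{for all fields of level }i,\ i_0\le i\le n.\label{up2}
\end{align}
\end{prop}

\begin{proof}
We use Lemma~\ref{sqrt} for all permitted $m$ and for two lists of weights. The first consists of $w_k=e(\nu(\theta+k\omega))$ with $|\nu|\le M^{3K}$. In the second, we choose a level $i$, a cell and an integer $0\le\nu\le M$. We put $w_k=(M^3(t^{(k)}-t_c))^\nu$ if $k\in\cK_i$ is assigned to this cell, and $w_k=0$ otherwise. The lists have $M^{C_K}$ and $M^C$ entries at most.

Integrate over $s\in[-3,3]$, sum over $I\in\cT$, and apply Markov's inequality. Outside a set of $\tau$ of measure $O(1/M)$, we obtain \eqref{up1} and \eqref{up2} for these basis elements, with $L^2([-3,3]\times[0,1])$-norms in place of the suprema over $\Delta$.

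By Lemma~\ref{stable}, the sums are holomorphic and $O(q)$ on the complex $1/M$-neighbourhood of $[-3,3]\times\R$. Hence Lemma~\ref{complex} gives the bounds on $\Delta$. Now expand a probe in its Fourier series, and a field in its Fourier--Taylor series on each cell. The Taylor terms of order greater than $M$ are negligible, because $|t^{(k)}-t_c|\le M^{-3}/2$. Finally, remove the set in Lemma~\ref{nonres}.
\end{proof}

It is important that the exponent in \eqref{up2} does not depend on $K$.

\subsection{Steering the response}

Fix $\tau\in E'$. We show that \eqref{up1} is sharp up to powers of $M$, and that the shape of the response can be prescribed. If $I$ is the $j$-th step of level $n$, we use the subscript $j$ in place of $I$.

\begin{prop}\label{steer}
There are real probes $p^1,p^2\in\cP$ with $\|p^\nu\|_{L^2}\le M^{C_K}q^{-1/2}$, and decompositions $X_I[p^\nu]=S^\nu_I+R^\nu_I$ for $I\in\cT'$, additive in $I$ and holomorphic on $\Delta$, such that:
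\begin{itemize}
\item[(a)] $\tn{S^\nu}\le M^C$ and $\tn{R^\nu}\le M^{C-K/2}$;
\item[(b)] for some $j_*$, we have $S^1_j=O(a^{-5})$ if $j\ge j_*$, and $S^2_j=O(a^{-5})$ if $j<j_*$;
\item[(c)] there are reals $\lambda_1,\lambda_2$ with $|\lambda_1-\lambda_2|=1$ such that, on $\Delta\cap\{|s|<1\}$,
\[
DU(x)\,S^\nu_{[0,q)}(s,x)=\cos2\pi\bigl(MU(x)+\lambda_\nu s\bigr)+O(M^Ca^{-1/2}).
\]
\end{itemize}
\end{prop}

The proof descends from level $n$ to level $i_0$. Put
\[
(W_i,\chi_i,h_i)=\begin{cases}(U_i^*,\ \psi_i^*,\ M_{i+1}^{-4K})&\text{if }i_0\le i<n,\\ (U_n,\ \psi_n,\ M^{-1/4})&\text{if }i=n.\end{cases}
\]
We call $[0,h_i]$ the \emph{arc} of level $i$. The functions $W_i$ and $\chi_i$ are holomorphic on the $M^{-1/10}$-neighbourhood of $[0,h_i]\times\R$. By $(\cH5)$ and $(\cH6)$, on the arc we have
\begin{equation}\label{slope}
d_i/2\le|\chi_i'|\le2d_i,\qquad M^{-1/100}\le d_i\le M_i^{-D/2}.
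\end{equation}
For the rest of this subsection, when we discuss a sweep of level $i$, the letter $s$ denotes the coordinate of level $i+1$, and $t_j=\alpha_i(j-s)$. For real $|s|\le2$, $0\le j\alpha_i\le h_i$ and $x\in S(M^{-1/10})$,
\begin{equation}\label{arc}
W_i(t_j,F_s^{jq_i}(x))=W_i(0,x)+\sum_{l<j}\chi_i(t_l)+O(\alpha_i).
\end{equation}
For $i=n$ this is \eqref{sw1}. For $i<n$ it holds for the iterates of $\phi_{i+1}$, by $(\cH6)_{i+1}$. Since $q_{i+1}|\phi_n-\phi_{i+1}|\le a_i^{-2}$ on $\Omega_n$, Lemma~\ref{stable} carries it over to $\phi_n$. The distortion bounds of $(\cH2)_{i+1}$ carry over in the same way.

Define
\[
L_i=MM_i^{-D/4},\qquad\mu_i=\sum_{i<j\le n}M_j^{-D/8}<\tfrac12,\qquad\gamma_i=\chi_i(0)-\chi_i(h_i/2),
\]
and set $\gamma_{i_0-1}=0$. A pair of integers $(m,\ell)$ is \emph{admissible} at level $i$ if $|m-M|\le\mu_iM$ and $\chi_i(t_{m\ell})=\ell/m$ for some $t_{m\ell}\in[h_i/4,3h_i/4]$. A \emph{packet sum} of level $i$ is a function
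\[
Y(t,x)=\frac1{\partial_xW_i(t,x)}\sum_{(m,\ell)\text{ admissible}}c_{m\ell}\;e\bigl(mW_i(t,x)+m\gamma_{i-1}t\bigr)\,e^{-L_i^2(t-t_{m\ell})^2}
\]
on the arc, extended by zero. We write $|c|$ for the $\ell^2$-norm of its $O(M^2)$ coefficients. Since $L_ih_i\ge M^{1/2}$, the function $Y$ is negligible outside $[h_i/8,7h_i/8]$. It therefore does not matter exactly where, or how smoothly, it is cut off. Let
\[
\mathcal SY(s,\cdot)=\sum_{0\le j\alpha_i\le h_i}(F_s^{jq_i})^*Y(t_j,\cdot).
\]

\begin{lem}\label{poisson}
There are numbers $\varkappa_{m\ell}$, with $|\varkappa_{m\ell}|^2$ comparable to $a_i/(Md_i)$, such that for real $|s|\le2$ and real $y=W_i(0,x)$,
\[
\partial_xW_i(0,x)\,\mathcal SY(s,x)=\sum c_{m\ell}\varkappa_{m\ell}\,e\bigl(my+(m\chi_i(0)-\ell)s\bigr)+O(M^C|c|).
\]
\end{lem}

\begin{proof}
It suffices to treat one packet, with coefficient $1$. We drop the index $i$. Let $\Psi(t)=\int_0^t\chi$. By the trapezoidal rule, the right side of \eqref{arc} equals
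\[
y+\chi(0)s+\Psi(t_j)/\alpha_i-\tfrac12(\chi(t_j)-\chi(0))+O(M\alpha_i),
\]
and the derivative of the left side with respect to $y$ is $1+O(M\alpha_i)$. There are at most $a_i$ terms, so these errors contribute $O(M^C)$. It remains to evaluate
\[
e(my+m\chi(0)s)\sum_jg(t_j)\,e(m\Psi(t_j)/\alpha_i),
\]
where $g$ is the Gaussian multiplied by a factor of modulus one.

We may cut off $g$ smoothly to $|t-t_{m\ell}|\le1/(10Md_i)$. Indeed, $L_i/(Md_i)\ge M_i^{D/4}$, so the cost is at most $a_ie^{-M_i}\le1$. The derivatives of $g$ up to order four are $O(M^C)$. By Poisson summation, the sum over $j$ is
\[
\sum_{\ell'\in\Z}e(-\ell's)\,\alpha_i^{-1}\int g(t)\,e\bigl((m\Psi(t)-\ell't)/\alpha_i\bigr)\,dt .
\]
On the support of $g$ we have $|m\chi-\ell|\le1/2$. Two integrations by parts show that the terms with $\ell'\ne\ell$ add up to $O(M^C)$.

For $\ell'=\ell$ there is a single stationary point, $t_{m\ell}$. In the variable $Md_i(t-t_{m\ell})$, the phase is $(\alpha_iMd_i)^{-1}$ times a function whose second derivative is comparable to $1$ and whose higher derivatives are bounded. The stationary phase formula \cite[Theorem 7.7.5]{Ho} gives a coefficient of modulus $|\alpha_im\chi'(t_{m\ell})|^{-1/2}$, up to $O(M^C)$.
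\end{proof}

\begin{lem}\label{descent}
Let $i_0\le i<n$, and let $Y'$ be a packet sum of level $i+1$ with coefficients $c'$. Then there is a packet sum $Y$ of level $i$, with coefficients $c$, such that
\[
|c|^2\le M_{i+1}^{D/4}a_i^{-1}|c'|^2\qquad\text{and}\qquad\mathcal SY-Y'=O(M^Ca_i^{-1/2}|c'|)
\]
for real $x$ and $-h_{i+1}/10\le s\le1+h_{i+1}/10$.
\end{lem}

\begin{proof}
Put $y=W_i(0,x)$ and write $W_{i+1}(s,x)=y+w(s,y)$. By $(\cH5)$ and $(\cH6)$, the first derivatives of $w$ are $O(M_{i+1}^{-D/2})$ on a complex neighbourhood of width $cM^{-1/10}$. Let $\tilde Y(s,y)=\partial_xW_i(0,x)Y'(s,x)$, cut off smoothly at the ends of the arc. For all integers $m,\ell$ put
\[
\lambda=m\chi_i(0)-\ell,\qquad b_{m\ell}=\int_\R\int_0^1\tilde Y(s,y)\,e(-my-\lambda s)\,dy\,ds .
\]
By Poisson summation, $\sum b_{m\ell}e(my+\lambda s)$ equals $\tilde Y$ plus integer translates of $\tilde Y$ in $s$, with a phase factor in each $y$-mode. These translates are negligible in the stated range of $s$.

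In the coordinate $W_{i+1}$, packets with different $m$ are orthogonal. For fixed $m$, their centres are at least $1/L_{i+1}$ apart. Hence
\begin{equation}\label{parseval}
\sum|b_{m\ell}|^2=\|\tilde Y\|^2_{L^2}\le C|c'|^2/L_{i+1}.
\end{equation}

Consider the contribution to $b_{m\ell}$ of one packet $(m',\ell')$ with coefficient $1$. Shift both contours by $\pm iu$, where $u=M_{i+1}/L_{i+1}$. The Gaussian grows by the factor $\exp(M_{i+1}^2)$, and $\im(m'w)$ stays bounded. The cut-off only contributes a negligible amount to the sum of all coefficients. So the contribution is
\[
O\Bigl(\exp\bigl(M_{i+1}^2-2\pi u(|m-m'|+|\lambda-m'\gamma_i|)\bigr)\Bigr).
\]
The pairs with $|m-m'|+|\lambda-m'\gamma_i|>MM_{i+1}^{-D/8}$ therefore add up to $O(M^Ce^{-M_{i+1}})$, which is $O(a_i^{-1})$. Every other pair satisfies $|m-M|\le\mu_iM$ and
\[
|\ell/m-\chi_i(h_i/2)|=|\lambda/m-\gamma_i|\le2M_{i+1}^{-D/8}\le d_ih_i/8,
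\]
because $d_ih_i\ge M_{i+1}^{-5K}$. By \eqref{slope}, such a pair is admissible at level $i$.

For admissible pairs put $c_{m\ell}=b_{m\ell}/\varkappa_{m\ell}$. By \eqref{parseval}, $|c|^2\le CMd_i|c'|^2/(a_iL_{i+1})$. This is the first claim, since $Cd_i\le1$. The second follows from Lemma~\ref{poisson}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{steer}]
Since $Md_nh_n\ge M^{1/2}$, there are two admissible pairs $(M,\ell)$ at level $n$ with consecutive values of $\ell$. Number them in the order of their centres. For each of them we proceed as follows.

Let $Y_n$ be the single packet with coefficient $1/\varkappa_{M\ell}$. Apply Lemma~\ref{descent} repeatedly to obtain $Y_{n-1},\dots,Y_{i_0}$. By \eqref{scales} and $\prod_{j\le n}M_j^{D/4}\le M$, their coefficients satisfy
\begin{equation}\label{coef}
|c^{(i)}|\le M^2\sqrt{q_i/q}.
\end{equation}

\emph{Step 1: The probe.}
Regard $Y_{i_0}$ as a function of $(\theta,x)\in\T^2$ supported over the arc of level $i_0$. Shift the contour by $1/M$ in $t$ and by $cM^{-1/10}$ in $x$. This shows that its Fourier coefficients outside $|\nu|\le M^2q_{i_0}$, $M/4\le m\le4M$ have a negligible sum. Dropping them gives $p\in\cP$, and $\|p\|_{L^2}\le M^{C_K}q^{-1/2}$ by \eqref{coef}.

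Suppose that at time $k$ the base orbit has level-$i_0$ coordinate in $[h_{i_0}/8,h_{i_0}]$. The step of level $i_0$ containing $k$ starts within $O(\alpha_{i_0})$ of $[0,1]$, hence at distance less than $1$ from this point. By \eqref{return}, the step starts at time $k$. It is a long step, since short ones start near $1$. Thus $X_I[p]=X_I^{i_0}[Y_{i_0}]$, up to a negligible error.

\emph{Step 2: Telescoping.}
Let $I\in\cT'$ and $i<n$. A long step of level $i$ either belongs to the sweep of a long step of level $i+1$, or it is a short step of level $i+1$. In the second case it starts at $t=O(\alpha_i)$, where $Y_i$ is negligible. Hence $X_I^i[Y_i]=X_I^{i+1}[\mathcal SY_i]$ up to a negligible error. Consequently
\begin{equation}\label{tele}
X_I[p]=X_I^n[Y_n]+\sum_{i_0\le i<n}X_I^{i+1}[\mathcal SY_i-Y_{i+1}]
\end{equation}
up to a negligible error. This holds for real arguments, and then on $\Delta$ by Lemma~\ref{complex}.

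\emph{Step 3: The errors.}
In the function $\mathcal SY_i-Y_{i+1}$, use the holomorphic formula for $Y_{i+1}$ on the cells which meet the arc, and zero on the others. On each cell the result is holomorphic and $O(qM^C)$ on a complex neighbourhood of width $2M^{-2}$, by Lemma~\ref{stable}.

Each of its terms is a bounded holomorphic function times $e(mG(x))$, where $M/2\le m\le3M/2$ and $|DG-1|\le1/10$ on $S(cM^{-1/10})$. So its $x$-modes outside $[M/4,4M]$ are negligible. After dropping them we have a field of level $i+1$. By Lemmas~\ref{descent} and~\ref{complex} and by \eqref{coef}, its norm is at most $M^Ca_i^{-1/2}\sqrt{q_{i+1}/q}$.

By \eqref{up2}, the corresponding term of \eqref{tele} has $\tn{\cdot}\le M^Ca_i^{-1/2}\le M^{C-K/2}$. There are fewer than $M$ such terms. In the same way, $\tn{X^n[Y_n]}\le M^C$.

\emph{Step 4: Conclusion.}
Take real parts on the real domain and extend holomorphically. Let $p^\nu$ and $S_I^\nu$ be the real parts of $p$ and $X_I^n[Y_n]$, and let $R_I^\nu$ be the remainder. Step 3 gives (a). The two centres are at least $1/(2Md_n)$ apart, so each Gaussian is at most $e^{-M_n}\le a^{-10}$ beyond their midpoint. This gives (b). Finally, (c) follows from Lemmas~\ref{poisson} and~\ref{complex}, with $\lambda_\nu=M\psi_n(0)-\ell$ for the respective $\ell$.
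\end{proof}

\subsection{The new modulation}

Choose an $L^2$-orthonormal basis $(e_j)$ of $\cP$ consisting of real functions. For a vector $\zeta$, put $p_\zeta=q^{-1/2}\sum\zeta_je_j$ and
\[
\phi_\zeta(\theta,x)=p_\zeta(\theta,x)+\phi_n(\theta,x+p_\zeta(\theta,x)).
\]
Thus every fibre map is precomposed with $\id+p_\zeta$. We denote the new iterates by $\tilde F^k$.

\begin{lem}\label{passage}
Let $\tau\in E'$, and let $\zeta$ be complex with $|\zeta|\le M^{-C_K}$, for a suitable $C_K$. Then, for $0\le k\le q$ and $(s,x)\in\Delta$ with $|\im x|<M^{-2}/2$,
\[
\tilde F^k_s=F^k_s\circ\bigl(\id+O(M^{C_K}|\zeta|)\bigr),
\]
with holomorphic dependence on $(s,x,\zeta)$.
\end{lem}

\begin{proof}
We have $\tilde F^k_s=F_s^k\circ g_{k-1}\circ\cdots\circ g_0$, where
\[
g_k=(F_s^k)^{-1}\circ(\id+p_\zeta)\circ F_s^k=\id+(F_s^k)^*p_\zeta+O(M^{C_K}|\zeta|^2/q).
\]
The last terms add up to $O(M^{C_K}|\zeta|^2)$ over all $k<q$. By \eqref{up1}, Lemma~\ref{tree} therefore applies with $\Sigma\le M^{C_K}|\zeta|$.
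\end{proof}

Write
\[
B_\zeta(s,y)=U\circ\tilde F^q_s\circ U^{-1}(y)=y+\varrho+P(s,y;\zeta).
\]
By \eqref{sw2}, Lemma~\ref{passage} and Cauchy estimates in $\zeta$,
\[
P=P_1(\zeta)+P_2(\zeta)+O(\alpha^{1/2}+M^{C_K}|\zeta|^3).
\]
Here $P_1$ and $P_2$ are the linear and quadratic Taylor terms, whose norms are at most $M^{C_K}$.

For real $\zeta$ with $|\zeta|\le M^{-C_K}$, apply Lemma~\ref{normal} to $B_\zeta$, with $J=[-2,2]$, $h=M^{-3}$, $\psi\equiv\varrho$ and shift $\alpha_{n+1}$. Call the resulting functions $V_\zeta$ and $\psi_\zeta$. By \eqref{second},
\begin{equation}\label{Theta}
\psi_\zeta'(0)=\Theta_1(\zeta)+\Theta_2(\zeta)+O\bigl(M^{C_K}(|\zeta|^3+\alpha^{1/2})\bigr),
\end{equation}
where $\Theta_1$ is linear and $\Theta_2$ is the quadratic form
\[
\Theta_2=\partial_s\bigl(\langle P_2\rangle+\langle P_1\,\partial_y\mathcal LP_1\rangle\bigr)\big|_{s=0}.
\]

\begin{lem}\label{nondeg}
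For every $\tau\in E'$ there is a real unit vector $v$ with $|\Theta_2(v)|\ge M^{-C_K}$.
\end{lem}

\begin{proof}
Write the probes of Proposition~\ref{steer} as $p^\nu=p_{\zeta^\nu}$, so that $|\zeta^\nu|\le M^{C_K}$. Let $\partial_1$, $\partial_2$ and $\partial_{12}$ denote derivatives at $u=0$ along $\zeta=u_1\zeta^1+u_2\zeta^2$. By polarisation, it suffices to prove $|\partial_{12}\Theta_2|\ge1$. All estimates below hold for $(s,y)$ in a complex neighbourhood of $\{0\}\times\R$ of width $cM^{-2}$. So a derivative in $s$ or $y$ costs a factor $O(M^2)$.

Grouping the iterates into steps of level $n$, we have $B_\zeta=B_0\circ G_a\circ\cdots\circ G_0$. Here $G_j$ is the effect of the probe during the $j$-th step, transported to the initial fibre and written in the coordinate $y=U(x)$. Its first derivatives $Z^\nu_j=\partial_\nu G_j$ are the responses $X_j[p^\nu]$ in this coordinate. We also write $S_I^\nu$ and $R^\nu_I$ in this coordinate, and put $S^\nu=S^\nu_{[0,q)}$. Since $B_0$ is a translation up to $O(\alpha^{1/2})$,
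\begin{align}
\partial_\nu P&=\sum_jZ_j^\nu+O(a^{-1/3})=S^\nu+O(M^{C-K/2}),\label{d1}\\
\partial_{12}P&=\sum_j\partial_{12}G_j+\sum_{j<l}\bigl(Z_j^1\,\partial_yZ_l^2+Z_j^2\,\partial_yZ_l^1\bigr)+O(a^{-1/3}).\label{d2}
\end{align}
There are three contributions to $\partial_{12}\Theta_2$.

\emph{The terms within one step.}
For $j<a$, by \eqref{sw1}, the map $G_j$ is conjugate to $G(t_j,\cdot)$ by a translation plus $O(\alpha)$, where
\[
G(t,\cdot)=U_{n,t}\circ(F_t^{q_n})^{-1}\circ\tilde F_t^{q_n}\circ U_{n,t}^{-1}.
\]
By Lemma~\ref{stable} and \eqref{scales}, the function $G-\id$ is holomorphic and bounded by $1$ for $|u_1|,|u_2|\le a^{0.46}$, $t\in[-2,2](M^{-4K})$ and $y\in S(1/M)$. Hence $\partial_\nu G=O(a^{-0.46})$ and $\partial_{12}G=O(a^{-0.92})$. The same bounds hold for the single short step $G_a$.

With $g(t)=\langle\partial_{12}G(t,\cdot)\rangle$ we obtain
\[
\Bigl\langle\sum_j\partial_{12}G_j\Bigr\rangle=\sum_{j<a}g(\alpha(j-s))+O(a^{-0.8}).
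\]
Differentiating the last sum in $s$ produces a factor $\alpha$. The contribution to $\partial_{12}\Theta_2$ is therefore $O(a^{-1/2})$.

\emph{The terms from two different steps.}
The double sum in \eqref{d2} is the sum, over the non-terminal intervals of $\cT'$ with children $I'<I''$, of
\[
Z^1_{I'}\,\partial_yZ^2_{I''}+Z^2_{I'}\,\partial_yZ^1_{I''}.
\]
By Proposition~\ref{steer}(a) and the Cauchy--Schwarz inequality, replacing $Z$ by $S$ changes it by $O(M^{C-K/2})$. By part (b), what remains is $S^1\partial_yS^2+O(a^{-1})$. By part (c), the mean of this is
\[
-\pi M\sin2\pi(\lambda_2-\lambda_1)s+O(M^Ca^{-1/2}).
\]
The contribution to $\partial_{12}\Theta_2$ is $\pm2\pi^2M+O(M^{C-K/2})$.

\emph{The term containing $\mathcal L$.}
The operator $\partial_y\mathcal L$ loses only a factor $M^C$. By \eqref{d1}, we may therefore replace $\partial_\nu P$ by $\cos2\pi(My+\lambda_\nu s)$, at the cost $O(M^{C-K/2})$. For these two functions, a direct calculation shows that the mixed term of $\langle P_1\partial_y\mathcal LP_1\rangle$ is $-\pi M\cot(\pi M\varrho)\cos2\pi s$. Its derivative at $s=0$ vanishes.

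Altogether $\partial_{12}\Theta_2=\pm2\pi^2M+O(M^{C-K/2})$. Since $C$ does not depend on $K$, the lemma follows for large $K$.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}

\emph{Choice of the probe.}
Let $\eta=M^{-D}$, and let $\zeta$ be a random real vector with independent centred Gaussian coordinates of variance $\eta^2$. As $\dim\cP\le M^{C_K}$, the event $|\zeta|\le M^{C_K}\eta$ has probability at least $1/2$.

Fix $\tau\in E'$, and condition on the component of $\zeta$ orthogonal to the vector $v$ of Lemma~\ref{nondeg}. Along $v$, the function $\Theta_1+\Theta_2$ is a quadratic polynomial whose leading coefficient is at least $M^{-C_K}$ in modulus. Hence
\[
\mathbb P\bigl(|\Theta_1+\Theta_2|\le M^{-5D/2}\bigr)\le C\eta^{-1}\bigl(M^{C_K-5D/2}\bigr)^{1/2}\le M^{-2}.
\]
For $|\zeta|\le M^{C_K}\eta$, the error in \eqref{Theta} is $O(M^{C_K-3D})$. The construction in Lemma~\ref{normal} is explicit, so all functions involved are Borel in $(\tau,\zeta)$. By Fubini's theorem, we can therefore fix one $\zeta$ with $|\zeta|\le M^{C_K}\eta$ such that
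\[
E_{n+1}=\{\tau\in E':|\psi_\zeta'(0)|\ge M^{-3D}\}
\]
omits a part of $E'$ of measure at most $1/M$. For this $\zeta$ define
\[
\phi_{n+1}=\phi_\zeta,\qquad U_{n+1}(s,x)=V_\zeta(s,U(x)),\qquad\psi_{n+1}=\psi_\zeta .
\]

\emph{Assumptions $(\cH1)$, $(\cH2)$, $(\cH3)$ and $(\cH5)$.}
We have $|p_\zeta|\le q^{-1/2}$ on the domain with twice the widths of $\Omega_{n+1}$. This gives $(\cH1)_{n+1}$, by Cauchy estimates. By Lemmas~\ref{passage} and~\ref{normal}, on $S(M^{-3}/3)$ we have
\[
\tilde F_s^k\circ U_{n+1,s}^{-1}=(F_s^k\circ U^{-1})\circ\bigl(\id+O(M^{C_K}\eta)\bigr).
\]
Together with Lemma~\ref{sweep}, this gives $(\cH2)_{n+1}$. Assumptions $(\cH3)_{n+1}$ and $(\cH5)_{n+1}$ follow from Lemma~\ref{normal} and the definition of $E_{n+1}$. The last sentence of Proposition~\ref{step} follows from Lemma~\ref{passage}.

\emph{Assumption $(\cH4)$.}
For $s$ near $1$, put
\[
A(s,y)=U_{n+1,s-1}\circ\tilde F_s^{q_n}\circ U_{n+1,s}^{-1}(y)-y .
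\]
By \eqref{sw1} and Lemma~\ref{passage}, $A-\psi_n(0)$ is holomorphic and bounded by $1$ on a neighbourhood of $\{1\}\times\R$ of width $cM^{-3}$. The long and the short step of level $n+1$ commute. Hence, up to a negligible error,
\[
A(s+\alpha_{n+1},y+\psi_\zeta(s))-A(s,y)=\psi_\zeta(s-1)-\psi_\zeta(s).
\]
Replace $s+\alpha_{n+1}$ by $s$, at the cost $O(M^C\alpha_{n+1})$, and set $s=1$. Taking the mean gives $\psi_\zeta(1)-\psi_\zeta(0)=O(M^C\alpha_{n+1})$.

Since $\psi_\zeta(1)$ is within $M^{-D/2}$ of the nonresonant number $\varrho$, the Fourier modes $0<|m|\le M^4$ of $A(1,\cdot)$ are also $O(M^C\alpha_{n+1})$. The higher modes are negligible on $S(2r_{n+1})$. This proves $(\cH4)_{n+1}$.

\emph{Assumption $(\cH6)$.}
Let $t$ be the coordinate of level $n$, and let $h=M^{-4K}$. By $(\cH2)_n$, $(\cH3)_n$ and Lemma~\ref{stable},
\[
U_{n,t+\alpha}\circ\tilde F_t^{q_n}\circ U_{n,t}^{-1}(y)=y+\psi_n(t)+O(a^{-1/3})
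\]
for $|t|<3h$ and $y\in S(M^{-3})$, because $q_nq^{-1/2}\le a^{-1/3}$. The number $\psi_n(0)$ is $M$-nonresonant, and $|\psi_n(t)-\psi_n(0)|\le M^{-20}$ on this disc. Lemma~\ref{normal} with $J=\{0\}$ yields $V$ and $\tilde\psi$. We take $U_n^*(t,x)=V(t,U_n(t,x))$ and $\psi_n^*=\tilde\psi$. This proves $(\cH6)_{n+1}$ and completes the inductive step. \qed

\section{Proof of Theorem~\ref{main}}

\subsection{Part A: Smoothness and bounded derivatives}

By $(\cH1)$ and Cauchy estimates, for every $l$ and all $n\ge1$,
\[
\|\phi_n-\phi_{n-1}\|_{{\cal C}^l}\le C(l)\,M_n^{3Kl}q_n^{-1/2}.
\]
Since $q_n\ge a_{n-1}=M_n^{\kappa2^{n-1}}$, these bounds are summable. Thus $\phi_n$ converges in ${\cal C}^\infty$ to a function $\phi$ with $|\partial_x\phi|\le1/100$. The set $E=\bigcap_nE_n$ has measure at least $1-C/Q$, which exceeds $1-\delta$ for large $Q$.

From now on, $F$ refers to $\phi$, and $\tau\in E$. Fix $k\ge0$. By $(\cH2)_n$, the $k$-th iterate for $\phi_n$ over $\theta=0$ has derivative within $1/40$ of $1$ for all large $n$. Hence $|DF_0^k-1|\le1/40$. Since $F^k_{j\omega}=F_0^{j+k}\circ(F_0^j)^{-1}$, statement (a) holds for $k\ge0$ over the forward orbit of $0$. It extends to all $\theta$ by continuity, and to $k<0$ by inversion.

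By (a) and \eqref{mono}, we have $|\rho(\tau')-\rho(\tau)|\ge|\tau'-\tau|/2$ for all $\tau'$. So the inverse of $\rho|_E$ is Lipschitz. As $\omega$ is Diophantine, the vector $(\omega,\rho)$ is Diophantine for almost every $\rho$. Removing a null set from $E$ gives (d).

\subsection{Part B: Unbounded deviations and minimality}

Fix $n$, and let $N=\lfloor a_nM_{n+1}^{-1/4}/2\rfloor$ and $k=Nq_n$. Then $2k\le q_{n+1}$. Up to this time, the iterates over $\theta=0$ for $\phi$ and for $\phi_n$ differ by at most $\sum_iM_i^{-1}<1$, by Proposition~\ref{step}. The functions $U_n(t,x)-x$ are uniformly bounded, by $(\cH5)$. Hence \eqref{sw1} gives
\[
F_0^{2k}(0)-2F_0^k(0)=\sum_{j<N}\bigl(\psi_n((j+N)\alpha_n)-\psi_n(j\alpha_n)\bigr)+O(1).
\]
On $[0,M_{n+1}^{-1/4}]$, the derivative $\psi_n'$ has constant sign and modulus at least $d_n/2$. The sum therefore has modulus at least $N^2\alpha_nd_n/2\ge a_n/M_{n+1}$, which tends to infinity. If the deviations were bounded, the left side would be bounded. This proves (b).

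By Proposition~\ref{JS}, the map $f_\tau$ is topologically transitive. It is also distal: points in different fibres stay apart because the base map is an isometry, and points in the same fibre stay apart by (a). Proposition~\ref{Ellis} now gives (c).

Finally, for integers $l\ge1$ and $j$, replace $\omega$ by $\omega'=(\omega+j)/l$ and $\phi(\theta,x)$ by $\phi(l\theta,x)$. The new fibre iterates are $F^k_{l\theta}$, so (a), (b) and the rotation number are unchanged. The number $\omega'$ is Diophantine, because $\|k\omega'\|\ge\|k\omega\|/l$. Statements (c) and (d) follow as above. The numbers $\omega'$ are dense in $\T^1$. \qed

\end{document}
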